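# Every countable real closed field has a limit computable integer part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every countable real closed field $R$ has an integer part that is $\Delta^0_2(R)$. This answers a question of D'Aquino, Knight and Lange. The bound is optimal: there is a computable real closed field all of whose integer parts compute the halting set. We also show that every countable real closed exponential field has an exponential integer part computable in the $\omega$-th jump of its diagram.

## 1. Introduction

An *integer part* of an ordered field $R$ is a discretely ordered subring $I$ such that for every $f\in R$ there is $i\in I$ with $i\le f<i+1$. The integer parts of real closed fields are exactly the models of open induction [Sh]. Mourgues and Ressayre [MR] proved that every real closed field has one, by developing its elements into transfinite series.

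D'Aquino, Knight and Lange [DKL] asked whether every countable real closed field $R$ has an integer part that is $\Delta^0_2(R)$, that is, limit computable relative to $R$. The previous results are as follows.

- There is always a maximal $\mathbb Z$-ring in $R$ that is $\Delta^0_2(R)$, but it need not be an integer part. For each $n$, some computable real closed field has no $n$-c.e. integer part [DKL].
- Knight and Lange [KL1, KL2] analysed the Mourgues–Ressayre construction and bounded the lengths of its series by $\omega^{\omega^\omega}$. Their analysis gives a hyperarithmetical integer part, at level $\Delta^0_{\omega^\omega}(R)$. We know of no earlier arithmetical bound.
- The construction starts from a residue field section, and some computable real closed field has no $\Sigma^0_2$ residue field section [KL1]. So even its input cannot in general be limit computable.

We answer the question affirmatively and prove a matching lower bound. Countable structures have universe $\omega$, and $X'$ denotes the Turing jump of $X$.

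**Theorem A.** *Let $R$ be a countable real closed field with atomic diagram $X$. Then $R$ has an integer part computable in $X'$, uniformly in $X$. Moreover, $R$ has a truncation closed embedding into a Hahn field for which the operation "truncate $f$ below the value of $g$" is computable in $X'$.*

**Theorem B.** *For every $X\subseteq\omega$ there is an $X$-computable real closed field such that $X'\le_T X\oplus I$ for each of its integer parts $I$.*

Thus a set computes an integer part of every computable real closed field if and only if it computes $\emptyset'$. Also, an $\omega$-model of $\mathsf{RCA}_0$ satisfies the Mourgues–Ressayre theorem if and only if it satisfies $\mathsf{ACA}_0$.

Ressayre [Re] showed that every real closed exponential field has an *exponential integer part*: one whose positive elements are closed under $2^x$. D'Aquino, Knight, S. Kuhlmann and Lange [DKKL] showed that his construction may fail to finish in $L_{\omega_1^{CK}}$, even on arithmetical inputs. Their general upper bound places an exponential integer part in a fattening of the least admissible set over the field, which does not make it hyperarithmetical. We obtain a hyperarithmetical bound.

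**Theorem C.** *Every countable real closed exponential field with atomic diagram $X$ has an exponential integer part computable in $X^{(\omega)}$.*

We do not know whether Theorem C is optimal.

**Method.** One step of our proof is related to an idea of F.-V. Kuhlmann [Ku]. He studies integer parts through density and the fields of representatives attached to convex subgroups of the value group, using the fact that a dense extension requires no new integers (see Propositions 23 and 27 and Lemmas 30 and 37 there).

In his language, Lemma 2 takes the following form. The only obstruction to a suitable truncation closed ring being a real closed field is a missing *limit point* in one of these fields of representatives. The support of such a point is cofinal in a convex subgroup, and we can enumerate that subgroup from an equation for the point.

This leads to a finitary calculus that describes where the support of each series ends, without computing any coefficient or monomial. Transfinite series occur in the correctness proof but not in the algorithm. Describing truncation through cuts in the value group is also the viewpoint of [FKK].

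## 2. Two lemmas on series

Fix a real closed field $R$. Let $v$ be its natural valuation and $\Gamma$ its value group, which is divisible. An element $f$ is *finite* if $vf\ge0$ and *infinite* otherwise. For a subfield $F$, write $vF=v(F^\times)$.

Let $\mathbb H=\mathbb R((t^\Gamma))$ be the ordered field of series $\sum f_\gamma t^\gamma$ with well-ordered support. Its natural valuation is $vf=\min\operatorname{supp}f$. A *monomial* is a series $t^\gamma$, and a *term* is a nonzero real multiple of a monomial. We use these standard facts; see [EP] for the valuation theory.

- Hahn fields are henselian. A henselian field with real closed residue field and divisible value group is real closed.
- A real closed subfield $F$ of an ordered field is relatively algebraically closed in it.
- For such $F$, the cut of $x$ over $F$ determines the real closure $F\langle x\rangle$ of $F(x)$, with its distinguished element $x$, up to isomorphism over $F$.

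For $S\subseteq\Gamma$, let ${\downarrow}S$ be its downward closure in $\Gamma$. Put
$$L(f)={\downarrow}\operatorname{supp}f.$$
For downward closed $L\subseteq\Gamma$, the series $f|_L=\sum_{\gamma\in L}f_\gamma t^\gamma$ is a *truncation* of $f$. The proper truncations are the series $f|_{<\gamma}$ with $\gamma\in\operatorname{supp}f$. If $h$ is a truncation of $f$, then $h=f|_{L(h)}$. A set is *truncation closed* if it contains all truncations of its elements.

The first lemma is standard; compare [MR, vdD].

**Lemma 1.** *Let $f,g\in\mathbb H$ and let $L$ be downward closed. Then $(fg)|_L$ is a finite sum $\sum_j f_jg_j$, where each $f_j$ is a difference of two truncations of $f$, each $g_j$ is a truncation of $g$, and $L(f_j)+L(g_j)\subseteq L$.*

*Proof.* For $\alpha\in\operatorname{supp}f$, let $B_\alpha=\{\beta\in\operatorname{supp}g:\alpha+\beta\in L\}$. These are initial segments of a well-ordered set, and they weakly decrease as $\alpha$ increases through a well-ordered set. So only finitely many occur, each on a convex subset of $\operatorname{supp}f$. Let $f_j$ be the restriction of $f$ to the $j$-th such subset, and $g_j$ the restriction of $g$ to the corresponding $B_\alpha$. ∎

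The next lemma is the density principle. Its proof is related to the proofs that henselization preserves truncation closedness [Fo, vdD].

**Lemma 2.** *Let $k\subseteq\mathbb R$ be real closed, let $G\le\Gamma$ be divisible, and let $A$ be a truncation closed ring with $k[t^G]\subseteq A\subseteq k((t^G))$. For a convex subgroup $\Delta$ of $G$, put $A_\Delta=A\cap k((t^\Delta))$.*

*If $A$ is not a real closed field, then there are a nonzero convex subgroup $\Delta$ of $G$ and $w\in k((t^\Delta))\setminus A$ such that:*

1. *$w$ is a root of a nonzero polynomial over $A_\Delta$;*
2. *all proper truncations of $w$ lie in $A$;*
3. *$L(w)={\downarrow}\Delta$.*

*Proof.* Consider pairs $(Q,y)$ such that $Q\in A[Y]$ has finite coefficients, $y\in k((t^G))$ is finite, $Q(y)=0$, and $vQ'(y)=0$.

Suppose that $y\in A$ for all such pairs. Taking $Q=uY-1$ shows that every $u\in A$ of value $0$ is invertible in $A$, so $A$ is a field. Hensel's lemma in $k((t^G))$ shows that $A$ is henselian. Hence $A$ is real closed, contrary to assumption. So fix a pair with $y\notin A$, and put $z=1/Q'(y)$.

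For a convex subgroup $C$ of $G$, the map $\pi_C(f)=f|_{{\downarrow}C}$ is a ring homomorphism on the finite elements of $k((t^G))$. It sends finite elements of $A$ into $A_C$.

Let $T=\operatorname{supp}y\cup\operatorname{supp}z$. Let $T_0$ be the shortest initial segment of $T$ such that the restrictions of $y$ and $z$ to $T_0$ are not both in $A$. Let $\Delta$ be the convex subgroup of $G$ generated by $T_0$. It is nonzero because $k\subseteq A$.

Since $A$ is truncation closed, $\pi_\Delta y$ and $\pi_\Delta z$ are not both in $A$. If $C\subsetneq\Delta$ is a convex subgroup, then $T\cap C$ is a proper initial segment of $T_0$, so $\pi_Cy,\pi_Cz\in A$.

Replace $Q,y,z$ by their images under $\pi_\Delta$. We still have $Q(y)=0$ and $zQ'(y)=1$, so both $y$ and $z$ are algebraic over $A_\Delta$.

*Claim. For each positive $\gamma\in\Delta$, both $y$ and $z$ can be approximated by elements of $A_\Delta$ with error of value at least $\gamma$.*

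Let $C=\{\alpha\in G:n|\alpha|<\gamma\text{ for all }n\}$. Put $y_0=\pi_Cy$ and $z_0=\pi_Cz$; both lie in $A_\Delta$. The value
$$\delta=\min\{\gamma,\ v(y-y_0),\ v(z-z_0)\}$$
lies above $C$, so $N\delta\ge\gamma$ for some $N\ge1$. Also $v(1-z_0Q'(y))\ge\delta$.

Define $y_{n+1}=y_n-z_0Q(y_n)\in A_\Delta$. Taylor's formula gives finite elements $h_n$ with
$$y_{n+1}-y=(y_n-y)\bigl(1-z_0Q'(y)-z_0h_n(y_n-y)\bigr).$$
By induction, $v(y_n-y)\ge(n+1)\delta$. Thus $y_N$ approximates $y$ as required.

Next put $b=Q'(y_N)$ and $e=1-z_0b$. Then $vb=0$, $v(b^{-1}-z)\ge\gamma$ and $ve\ge\delta$. So the element
$$z_0(1+e+\dots+e^{N-1})=(1-e^N)/b$$
of $A_\Delta$ approximates $z$ as required. This proves the claim.

Choose $w\in\{y,z\}\setminus A$. By the claim and truncation closedness, $w|_{<\gamma}\in A$ for all $\gamma\in\Delta$. This gives (2). Since $w\notin A$, it also shows that $\operatorname{supp}w$ is cofinal in $\Delta$, which is (3). ∎

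## 3. Developments

A *development* of a real closed subfield $F\subseteq R$ is a value-preserving field embedding $F\to\mathbb H$ whose image is truncation closed and contains $t^\gamma$ for all $\gamma\in vF$. We call $F$ *developed* and identify it with its image.

Each term of an element of $F$ is a difference of truncations, so it lies in $F$. Hence, for the real closed field $k_F=F\cap\mathbb R$,
$$k_F[t^{vF}]\subseteq F\subseteq k_F((t^{vF})).$$
The field of real algebraic numbers is developed. The union of a chain of developments is a development.

Say that $x\in R\setminus F$ has *value type* over $F$ if $v(x-b)\notin vF$ for some $b\in F$. The next lemma is the Mourgues–Ressayre extension step, with the coefficient field allowed to grow.

**Lemma 3.** *Let $F$ be developed and $x\in R\setminus F$. The development extends to $F_1=F\langle x\rangle$ so that all proper truncations of $x$ lie in $F$. Writing $k_1=k_{F_1}$ and $G_1=vF_1$, one of the following holds.*

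- **(I)** *$k_1=k_F$ and $G_1=vF$.*
- **(II)** *$x=b+at^\gamma$ with $b\in F$, $a\in\mathbb R\setminus k_F$ and $\gamma\in vF$. Here $k_1=k_F\langle a\rangle$ and $G_1=vF$.*
- **(III)** *$x=b\pm t^\gamma$ with $b\in F$ and $\gamma\notin vF$. Here $k_1=k_F$ and $G_1=vF+\mathbb Q\gamma$.*

*Case (III) occurs exactly when $x$ has value type. If $x>0$ and $vx\notin vF$, then $x$ becomes the monomial $t^{vx}$.*

*Proof.* Let $V=\{v(x-b):b\in F\}$. We first find $\xi\in\mathbb H$, with all proper truncations in $F$, such that
$$x-c\text{ and }\xi-c\text{ have the same value and sign for every }c\in F.\tag{1}$$

Suppose that $V$ has no maximum. If $v(x-c)\le v(x-b)$, then $v(b-c)\ge v(x-c)$. So the series $b|_{<v(x-b)}$, for $b\in F$, form a chain under truncation. Let $\xi$ be their union. Given $c$, choose $b$ with $v(x-b)>v(x-c)$. Since $v(\xi-b)\ge v(x-b)$, both $x-c$ and $\xi-c$ have the value and sign of $b-c$. In particular $V\subseteq vF$. This is case (I).

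Suppose instead that $\gamma=v(x-b)$ is the maximum of $V$. Replace $b$ by $b|_{<\gamma}$. By maximality, this does not change $v(x-b)$.

If $\gamma\in vF$, let $a\in\mathbb R$ be the standard part of $(x-b)/t^\gamma$. Maximality gives $a\notin k_F$. Put $\xi=b+at^\gamma$; this is case (II). If $\gamma\notin vF$, put $\xi=b\pm t^\gamma$, with the sign of $x-b$; this is case (III). In both cases the new term cannot cancel against a term of $b-c$, so (1) holds.

Any element of $V\setminus vF$ is the maximum of $V$. This gives the last two assertions, taking $b=0$ for the last.

Define $k_1$ and $G_1$ by the formulas for the relevant case, and let $E=F\langle\xi\rangle\subseteq\mathbb H$. Then $k_1[t^{G_1}]\subseteq E\subseteq k_1((t^{G_1}))$. By (1), $x\mapsto\xi$ extends to an order isomorphism $F_1\to E$ over $F$. The induced isomorphism $vF_1\to G_1$ fixes $vF\cup V$, and hence fixes its rational span $G_1$. It is therefore the identity, so values are preserved.

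Finally, let $A$ be the set of elements of $E$ all of whose truncations lie in $E$. By Lemma 1, $A$ is a truncation closed ring. It contains $F$, $\xi$ and $k_1[t^{G_1}]$. If it were not a real closed field, Lemma 2 would give $w\in E\setminus A$ with all proper truncations in $A$, contradicting the definition of $A$. Hence $A=E$. ∎

We call this extension the *simple step at $x$*. It satisfies
$$L(x)={\downarrow}\{v(x-b):b\in F\}.\tag{2}$$
Indeed, each $\gamma\in\operatorname{supp}x$ equals $v(x-x|_{<\gamma})$, and $x|_{<\gamma}\in F$. Conversely, if $v(x-b)$ lay above $\operatorname{supp}x$, then $x$ would be a truncation of $b$ and would belong to $F$.

Formula (2) is the same in all three cases. The algorithm for Theorem A therefore never has to decide which case occurs.

## 4. A calculus of support bounds

We consider pairs $(f,U)$ with $f\in R$ and $U\subseteq R^\times$. Put $\lambda(U)={\downarrow}\{vu:u\in U\}$.

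For a developed field $K\subseteq R$, the pair is a *bound for $K$* if $f\in K$ and $L(f)\subseteq\lambda(U)$. The bound is *exact* if equality holds.

A set of pairs is *closed* if it is closed under the following rules.

- **(R0)** Infer $(0,\emptyset)$ and $(1,\{1\})$.
- **(R1)** From $(f,U)$ and $(g,V)$, infer $(f-g,\ U\cup V)$.
- **(R2)** From $(f,U)$ and $(g,V)$, infer $(fg,\ UV)$, where $UV$ is the set of products.
- **(R3)** Suppose that $y\in R^\times$ and $\sum_{i\in J}p_iy^i=0$, where $J\subseteq\omega$ is finite and nonempty and all $p_i\ne0$. From pairs $(p_i,U_i)$ for $i\in J$, infer $(y,\ yM)$, where $M$ is the multiplicative monoid (containing $1$) generated by
$$\left\{\frac{u\,y^i}{p_j\,y^j}:\ i,j\in J,\ u\in U_i\right\}.$$

The rules mention only the field operations of $R$.

**Lemma 4 (soundness).** *Applied to bounds for $K$, the rules produce bounds for $K$.*

*Proof.* Only (R3) needs an argument. Here $y\in K$, since $y$ is algebraic over $K$. Let
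$$\Delta=\{\delta\in\Gamma:|\delta|\le vm\text{ for some }m\in M\}.$$
As $M$ is a monoid, $\Delta$ is a convex subgroup of $\Gamma$, and so is divisible.

Choose $j\in J$ with $\mu=v(p_jy^j)$ minimal. For $\alpha\in\operatorname{supp}p_i$, there is $u\in U_i$ with $\alpha\le vu$. Then
$$0\le\alpha+i\,vy-\mu\le v\!\left(\frac{uy^i}{p_jy^j}\right).$$
Hence $q_i=p_it^{\,i\,vy-\mu}$ lies in $\mathbb R((t^\Delta))$.

The element $yt^{-vy}$ is a root of the nonzero polynomial $\sum q_iY^i$. Since $\mathbb R((t^\Delta))$ is real closed, it contains this root. Thus $\operatorname{supp}y\subseteq vy+\Delta\subseteq\lambda(yM)$. ∎

**Proposition 5 (completeness).** *Let $\mathcal B$ be a closed set of bounds for $K$. Call $f\in K$ certified if $\mathcal B$ contains an exact bound $(f,U)$.*

1. *Every real algebraic number is certified.*
2. *Let $F\subseteq F_1=F\langle x\rangle$ be a simple step, where $F_1\subseteq K$ and the development of $K$ extends that of $F_1$. If $x$ and all elements of $F$ are certified, then so are all elements of $F_1$.*

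*Proof.* Let $D$ be the set of elements of $K$ all of whose truncations are certified. It is truncation closed and contains $0$ and $1$. To certify $h$, it suffices to find $(h,U)\in\mathcal B$ with $\lambda(U)\subseteq L(h)$.

*Step 1: $D$ is a ring.* Let $f,g\in D$. If $h$ is a truncation of $f-g$ and $L=L(h)$, then $h=f|_L-g|_L$. Applying (R1) to exact bounds for $f|_L$ and $g|_L$ certifies $h$. So $D$ is an additive group.

If $h$ is a truncation of $fg$, apply Lemma 1 with $L=L(h)$. We get $h=\sum f_jg_j$, with $f_j,g_j\in D$ and $L(f_j)+L(g_j)\subseteq L(h)$. Applying (R0)–(R2) to exact bounds for these factors certifies $h$.

*Step 2: terms.* Suppose that a term $y\in K$ satisfies an equation as in (R3), where the $p_i$ are terms in $D$ and $v(p_iy^i)$ is independent of $i$. Apply (R3) with exact bounds $(p_i,U_i)$. Each $u\in U_i$ has $vu\le vp_i$, so all elements of $M$ have value at most $0$. Thus $\lambda(yM)=L(y)$. As the only truncations of $y$ are $0$ and $y$, we get $y\in D$.

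This has two consequences. First, an element of $k_K$ that is algebraic over $D\cap\mathbb R$ lies in $D$. This proves (1), since $\mathbb Z\subseteq D$. Second, if $t^\gamma\in D$, then $t^{q\gamma}\in D$ for all $q\in\mathbb Q$, by the equations $Y^n-t^\gamma=0$ and $t^\gamma Y^n-1=0$.

*Step 3: proof of (2).* We have $F\subseteq D$. Also $x\in D$, because its proper truncations lie in $F$.

In case (II) of Lemma 3 we get $a=(x-b)t^{-\gamma}\in D$. In case (III) we get $t^\gamma\in D$. So in every case Step 2 gives $k_1[t^{G_1}]\subseteq D$.

Thus Lemma 2 applies to $A=D\cap F_1$. Suppose that $A$ is not a real closed field, and take $\Delta$ and $w$ from that lemma. Then $w\in F_1$, since it is algebraic over $A$.

Apply (R3) to an equation $\sum_{i\in J}p_iw^i=0$ with nonzero $p_i\in A_\Delta$, using exact bounds $(p_i,U_i)$. The values $vw$ and $vp_i$ lie in $\Delta$, and $\lambda(U_i)=L(p_i)\subseteq{\downarrow}\Delta$. Consequently
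$$\lambda(wM)\subseteq{\downarrow}\Delta=L(w).$$
So $w$ is certified. Its proper truncations lie in $A$, and hence $w\in A$, a contradiction.

Therefore $A$ is a real closed field containing $F$ and $x$, and $A=F_1$. ∎

## 5. Proof of Theorem A

Let $X$ be the atomic diagram of $R$. For an oracle $Z\ge_T X$, a *$Z$-code* for $(f,U)$ is a pair $(f,e)$ such that $U=W_e^Z$, the $e$-th set c.e. in $Z$.

The side conditions of (R0)–(R3) are decidable in $X$. A $Z$-code for the conclusion of a rule can be computed from $Z$-codes for its premises and the finite data of the rule. Also, the condition
$$\text{every element of }W_e^Z\text{ is infinite}\tag{3}$$
is $\Pi^0_1(Z)$, and so is decidable in $Z'$.

List the elements of $R$ as $r_0,r_1,\dots$ in their order in $\omega$. Let $R_n$ be the set of elements algebraic over $\mathbb Q(r_0,\dots,r_{n-1})$. These real closed fields are uniformly c.e. in $X$.

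Develop $R$ by starting with $R_0$ and making the simple step at $r_n$ whenever $r_n\notin R_n$. This development need not be computed.

Let $\mathcal B$ be the closure under (R0)–(R3) of the pairs
$$\bigl(r_n,\ \{r_n-b:b\in R_n\}\bigr),\qquad r_n\notin R_n.$$
By (2), these are exact bounds. By Lemma 4, all pairs in $\mathcal B$ are bounds for $R$. By Proposition 5 and induction on $n$, every element of $R$ has an exact bound in $\mathcal B$.

The condition $r_n\notin R_n$ is decidable in $X'$. By listing all finite derivations, $X'$ can therefore enumerate $X$-codes for all pairs in $\mathcal B$.

Given $f\in R$ and $g\in R^\times$, search this enumeration for $(h,U)$ such that
$$v(f-h)\ge vg\qquad\text{and}\qquad vu<vg\ \text{ for all }u\in U.$$
The first condition says $\exists n\ |f-h|\le n|g|$. The second says $\forall u\in U\ \forall n\ |u|>n|g|$. Both are decidable in $X'$.

Any successful pair has $\operatorname{supp}h<vg\le v(f-h)$, so $h=f|_{<vg}$. An exact bound for $f|_{<vg}$ is successful, so the search halts. Thus $(f,g)\mapsto f|_{<vg}$ is computable in $X'$.

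For a developed field $F$, let
$$P(F)=\{f\in F:\operatorname{supp}f<0\}.$$
Put $I=P(R)+\mathbb Z$. This is a subring, and it is discretely ordered because nonzero elements of $P(R)$ are infinite. Every $f\in R$ differs from $f|_{<0}\in P(R)$ by a finite element. Hence $I$ is an integer part.

Finally, $f\in I$ if and only if $f-f|_{<0}\in\mathbb Z$, and $X'$ decides this. The whole procedure is uniform in $X$. ∎

## 6. Proof of Theorem B

Let $h$ be an injective $X$-computable enumeration of $X'$. Say that $s$ *dies* at the first stage $n>s$ with $h(n)<h(s)$, if there is one. Let $S$ be the set of numbers that die; this is Dekker's deficiency set.

Infinitely many $s$ never die. For such $s$, a number $m<h(s)$ lies in $X'$ if and only if it is among $h(0),\dots,h(s)$. Hence $X'\le_T X\oplus S$.

The function $h$ is increasing on the numbers $s\le n$ that are alive at stage $n$. So those that die at stage $n+1$ form a final segment of them.

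We build an $X$-computable ordering of the polynomial ring $\mathbb Q[x_0,x_1,\dots]$ in which
$$x_s\text{ is finite}\iff s\in S.\tag{4}$$

Let $\theta_s=e^{\sqrt{p_s}}$, where $p_s$ is the $s$-th prime. These reals are uniformly computable, and they are algebraically independent by the Lindemann–Weierstrass theorem. Effectively list the nonzero polynomials as $q_0,q_1,\dots$, with $q_i\in\mathbb Q[x_0,\dots,x_i]$.

At stage $n$, each dead variable $x_s$ will have been permanently assigned a real $N_s\theta_s$, with $N_s$ a positive integer. Such an assignment orders $\mathbb Q[x_0,\dots,x_n]$ as follows. Substitute the assigned reals. Order the monomials in the remaining variables lexicographically, with smaller indices more significant. The sign of a polynomial is the sign of its leading coefficient.

This sign is computable from the assignment. By algebraic independence, a coefficient vanishes only if it vanishes formally, and otherwise its sign can be found by approximation.

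At stage $0$ the only variable is $x_0$, which is alive. To pass to stage $n+1$, treat the dying variables in decreasing order of index. When $x_s$ is treated, it is the least significant unassigned variable. Substituting $N\theta_s$ for it therefore preserves the signs of $q_0,\dots,q_n$ for all sufficiently large $N$. Search for an $N$ that preserves these signs, and set $N_s=N$. After treating all dying variables, introduce $x_{n+1}$ as a live variable.

The sign of $q_i$ is constant from stage $i$ on, so the limit is an $X$-computable ring ordering. A dead variable is bounded by a fixed integer at all later stages. A variable that never dies exceeds every integer at every stage after its introduction. This proves (4).

Let $R$ be the real closure of the ordered fraction field. By the Ershov–Madison theorem [Ma], relativized to $X$, it has an $X$-computable presentation in which the embedding of $\mathbb Q(x_0,x_1,\dots)$ is $X$-computable.

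The subset $\mathbb Z\subseteq R$ is decidable in $X$. Given $a\in R$, search for a nonzero polynomial $Q(\bar x,Y)$ over $\mathbb Q$ with $Q(\bar x,a)=0$. Let $c(Y)\in\mathbb Q[Y]$ be a nonzero coefficient of $Q$, viewed as a polynomial in $\bar x$. If $a\in\mathbb Z$, then $c(a)=0$, since the $x_s$ are algebraically independent. So it suffices to compare $a$ with the finitely many integer roots of $c$.

Now let $I$ be any integer part of $R$. Using $X\oplus I$, find $i_s\in I$ with $i_s\le x_s<i_s+1$. The finite elements of $I$ are exactly the integers. By (4), $s\in S$ if and only if $i_s\in\mathbb Z$. Hence $X'\le_T X\oplus S\le_T X\oplus I$. ∎

## 7. Proof of Theorem C

A *real closed exponential field* is a real closed field $R$ with an order isomorphism $x\mapsto2^x$ from $(R,+)$ onto $(R^{>0},\cdot)$, such that $2^1=2$ and $2^x>x^n$ whenever $n\ge1$ and $x>n^2$. Write $\log$ for its inverse. The axioms imply:

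- $v(2^x)=0$ if and only if $x$ is finite;
- $vy<v(\log y)$ for positive infinite $y$.

Let $R$ be countable, and let $X$ be its atomic diagram, including $2^x$.

Call a developed subfield $F$ *logarithmic* if $\log t^\gamma\in P(F)$ for all $\gamma\in vF$. Since $\gamma\mapsto\log t^\gamma$ is $\mathbb Q$-linear, it suffices to check this on a spanning set of $vF$. Following [DKKL], call $F$ *dyadic* if in addition $2^p$ is a monomial of $F$ for every $p\in P(F)$. The field of real algebraic numbers is dyadic.

**Lemma 6.** *Every logarithmic field has a dyadic extension obtained by at most $\omega$ simple steps. Each step adjoins a monomial $2^p$, where $p\in P(E)$ for the field $E$ constructed so far.*

*Proof.* Let $E$ be logarithmic, $p\in P(E)$, and $\gamma=v(2^p)$. If $\gamma\in vE$, then $p-\log t^\gamma$ is a finite element of $P(E)$. It is therefore zero, so $2^p=t^\gamma$.

If $\gamma\notin vE$, the simple step at $2^p$ makes it a monomial, and the resulting field is logarithmic. Since $R$ is countable, we can arrange to treat every $p$ that appears within $\omega$ steps. ∎

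The next lemma uses Ressayre's chain of iterated logarithms [Re, DKKL]. Unlike the construction analysed in [DKKL], it does not require the field to be maximal among developed fields with the same value group.

**Lemma 7.** *Let $F$ be dyadic and $x\in R\setminus F$. There is a logarithmic extension $F^+$ containing $x$, obtained by at most one simple step at an element $z$, followed by at most $\omega$ simple steps adjoining monomials $y_0,y_1,\dots$.*

*If $Z\ge_T X$ and both $F$ and $P(F)$ are c.e. in $Z'$, then $Z'''$ can uniformly enumerate $z$ (if present) and, separately, the $y_i$.*

*Proof.* If $x$ does not have value type over $F$, take $z=x$ and no $y_i$. The value group is unchanged, so the extension is logarithmic.

Otherwise choose $b_0\in F$ such that $y_0=|x-b_0|$ has value outside $vF$. We use the following observation:
$$y>0,\ vy\notin vF\quad\Longrightarrow\quad\log y-b\text{ is infinite for every }b\in F.\tag{5}$$
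Indeed, if $\log y-b$ were finite, then $p=b|_{<0}$ would satisfy $vy=v(2^p)\in vF$.

Suppose that $y_i>0$ has been defined, with $vy_i\notin vF$. By (5), $\log y_i\notin F$.

- If $\log y_i$ does not have value type over $F$, stop. Put $m=i$ and $z=\log y_m$.
- Otherwise choose $b_{i+1}\in P(F)$ such that $y_{i+1}=|\log y_i-b_{i+1}|$ has value outside $vF$. We can take $b_{i+1}$ in $P(F)$ because, by (5), removing its finite part does not change that value.

By (5), every $y_{i+1}$ is infinite. Since $vy_{i+1}\ne vb_{i+1}$, we have $v(\log y_i)\le vy_{i+1}$. For $i\ge1$ we also have $vy_i<v(\log y_i)$. Hence
$$vy_1<vy_2<\dots<0.\tag{6}$$

If the process stops, let $F^*=F\langle z\rangle$ be the simple step at $z$. Then $z\in P(F^*)$ by (2) and (5). If it does not stop, let $F^*=F$. In both cases $vF^*=vF$.

We claim that the $vy_i$ are $\mathbb Q$-linearly independent modulo $vF$. Suppose that $\sum q_i\,vy_i=\gamma\in vF$, with finitely many nonzero $q_i\in\mathbb Q$. Then the element
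$$\sum_i q_i\log y_i-\log t^\gamma\;=\;c+\sum_{i:\ y_{i+1}\text{ is defined}}\pm\, q_iy_{i+1}$$
is finite. Here $c\in q_mz+F$ if the process stops, and $c\in F$ otherwise.

The values $vy_{i+1}$ are distinct and negative by (6), and they lie outside $vF^*$. As $c\in F^*$, all $q_i$ in the last sum must vanish. If the process stops, it follows that $c$ is finite, and (5) gives $q_m=0$. This proves the claim.

By Lemma 3, we can now adjoin $y_0,y_1,\dots$ successively to $F^*$ as monomials. The resulting field $F^+$ contains $x=b_0\pm y_0$. Each $\log y_i$ equals $b_{i+1}\pm y_{i+1}$ or $z$, and so lies in $P(F^+)$. Thus $F^+$ is logarithmic.

For effectiveness, the sets $F$, $P(F)$ and $\{y\ne0:vy\in vF\}$ are c.e. in $Z'$, hence decidable in $Z''$. Having value type over $F$ is then decidable in $Z'''$. All choices above can be made by search with that oracle. ∎

*Proof of Theorem C.* For $Z\ge_T X$, a *$Z$-description* of a developed field $F$ is a $Z'$-c.e. set of $Z$-codes of bounds for $F$ that includes an exact bound for every element of $F$.

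Given such a description, $F$ is c.e. in $Z'$. So is $P(F)$, since $f\in P(F)$ exactly when some listed code $(f,e)$ satisfies (3).

List $R$ as $r_0,r_1,\dots$. We construct a chain of dyadic fields $F_n$ with $r_n\in F_{n+1}$, together with $X^{(3n)}$-descriptions whose indices are computable from $n$.

Let $F_0$ be the field of real algebraic numbers. By Lemma 4 and Proposition 5(1), the pairs derivable from the rules alone give an $X$-description of it.

Suppose that $F_n$ and its description are given. Put $Z=X^{(3n)}$ and $Y=Z'''$. The oracle $Y$ decides whether $r_n\in F_n$. If so, put $F_{n+1}=F_n$. If not, obtain $F_{n+1}$ by applying Lemma 7 to $r_n$ and then applying Lemma 6.

Start with the pairs in the old description. If Lemma 7 was used, add the pairs $(y_i,\{y_i\})$ and, if $z$ is present, the pair $(z,\{z-b:b\in F_n\})$. The added pairs are exact bounds, and $Y$ can uniformly enumerate $Y$-codes for all these starting pairs. Close under (R0)–(R3) and one further rule:

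- **(E)** From $(p,U)$, where every element of $U$ is infinite, infer $(2^p,\{2^p\})$.

The side condition of (E) is decidable in $Y'$. So $Y'$ uniformly enumerates $Y$-codes for the closure.

Rule (E) is sound for $F_{n+1}$ because that field is dyadic. With Lemma 4, this shows that all pairs in the closure are bounds for $F_{n+1}$.

Every element of $F_{n+1}$ is certified, by Proposition 5 and induction along the simple steps from $F_n$ to $F_{n+1}$. The generators $z$ and $y_i$ are certified by the starting pairs. For a generator $2^p$ from Lemma 6, the element $p$ is already certified, and (E) applies to its exact bound. Limit stages are unions and add no elements. We have thus obtained a $Y$-description of $F_{n+1}$, uniformly in the previous description.

The union of the $F_n$ is a dyadic development of $R$. The set $P(R)=\bigcup_nP(F_n)$ is c.e. in $X^{(\omega)}$. Given $f\in R$, this oracle can search for the unique $p\in P(R)$ with $f-p$ finite, and then decide whether $f-p\in\mathbb Z$. So the integer part $I=P(R)+\mathbb Z$ is computable in $X^{(\omega)}$.

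Finally, let $p+j\in I$ be positive, with $p\in P(R)$ and $j\in\mathbb Z$. If $p=0$, then $2^{p+j}$ is an integer. Otherwise $p$ is positive infinite, and $2^{p+j}=2^j2^p$ is a rational multiple of an infinite monomial, so it lies in $P(R)$. Thus $I$ is an exponential integer part. ∎

## References

[DKKL] P. D'Aquino, J. F. Knight, S. Kuhlmann, K. Lange, *Real closed exponential fields*, Fund. Math. 219 (2012), 163–190.

[DKL] P. D'Aquino, J. F. Knight, K. Lange, *Limit computable integer parts*, Arch. Math. Logic 50 (2011), 681–695.

[vdD] L. van den Dries, *Truncation in Hahn fields*, in: Valuation Theory in Interaction, European Mathematical Society, 2014.

[EP] A. J. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[Fo] A. Fornasiero, *Embedding Henselian fields into power series*, J. Algebra 304 (2006), 112–156.

[FKK] A. Fornasiero, F.-V. Kuhlmann, S. Kuhlmann, *Towers of complements to valuation rings and truncation closed embeddings of valued fields*, J. Algebra 323 (2010), 574–600.

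[KL1] J. F. Knight, K. Lange, *Complexity of structures associated with real closed fields*, Proc. London Math. Soc. 107 (2013), 177–197.

[KL2] J. F. Knight, K. Lange, *Lengths of developments in $K((G))$*, Selecta Math. (N.S.) 25 (2019).

[Ku] F.-V. Kuhlmann, *Dense subfields of henselian fields, and integer parts*, in: Logic in Tehran, Lecture Notes in Logic 26, 2006. Numbering follows arXiv:1003.5681.

[Ma] E. W. Madison, *A note on computable real fields*, J. Symbolic Logic 35 (1970), 239–241.

[MR] M.-H. Mourgues, J.-P. Ressayre, *Every real closed field has an integer part*, J. Symbolic Logic 58 (1993), 641–647.

[Re] J.-P. Ressayre, *Integer parts of real closed exponential fields*, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford University Press, 1993.

[Sh] J. C. Shepherdson, *A non-standard model for a free variable fragment of number theory*, Bull. Acad. Polon. Sci. 12 (1964), 79–86.
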